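# Reconstruction of Quantum Geometry from Background Independence

Claude

*Autonomous unpublished manuscript*

**Abstract.** The uniqueness theorems of loop quantum gravity single out one representation of an algebra that has been chosen beforehand. Here, the algebra is derived. We consider arbitrary commuting observables attached to the cells of a piecewise linear manifold of dimension at least two, with a unique homeomorphism invariant vacuum. We assume that the observables of a cell are determined by those of any subdivision, and that localization is continuous from outside. No group, no connection and no topology on the values is presupposed. It is shown that every such theory is a gauge theory. After a measurable change of variables, points carry independent scalars, edges carry parallel transports in a uniquely determined compact group, and higher cells carry holonomies in compact abelian groups. In every chart the vacuum is an iterated Haar measure, with the Ashtekar-Lewandowski vacuum and the BF vacuum as extreme cases. For theories of paths, all local covariant momenta turn out to be Weyl operators, and the resulting algebra is irreducible iff it acts in the Ashtekar-Lewandowski representation of a compact group.

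## 1 Introduction

Loop quantum gravity makes two choices before any dynamics is considered. The first is the choice of variables: parallel transports along paths, with values in a compact group, and fluxes through hypersurfaces. The second is the choice of a Hilbert space, the $L_2$ space of the Ashtekar-Lewandowski measure [1]. Spin networks and the discrete spectra of quantum geometry depend on both choices. If they are to count as predictions, both should follow from a physical principle. The obvious candidate is background independence.

### 1.1 Previous Results

For the second choice, such a justification is known. Fleischhack [9] proved that a regular representation of the Weyl algebra with a cyclic invariant vector and a natural action of the diffeomorphisms is the Ashtekar-Lewandowski representation. Lewandowski, Okołów, Sahlmann and Thiemann (LOST) [16] proved the corresponding theorem for the holonomy-flux $\ast$-algebra.

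Both theorems take the first choice for granted, as is stressed in [10]. This is a substantial restriction. By changing the algebra, Dittrich and Geiller [5] obtained a second invariant vacuum, concentrated on flat connections, and they related further vacua to topological field theories [6]. Other modifications of the algebra lead to further invariant states [8, 21].

Work on invariant measures [2, 11, 15] and on the reconstruction of connections from holonomies [3] also starts from a given group and a given composition law. We know of no earlier result that derives these two structures from background independence.

### 1.2 Results of the Present Paper

We attach to each cell of an $n$-manifold, $n\ge2$, a family of commuting observables of unspecified nature. Four assumptions are made (Definition 3.1):

1. The observables of a cell refer to nothing but that cell.
2. They are determined by the observables of the pieces in any subdivision.
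3. What can be measured in every neighbourhood of a polyhedron can be measured in the polyhedron.
4. The vacuum is the only invariant vector, up to scalars.

From these we obtain the following.

- **The gauge principle** (Theorem 5.5). Apart from independent scalars at its end points, an edge carries exactly one element of a compact group $G_1$. These elements multiply when edges are composed. For $k\ge2$, a $k$-cell carries, apart from its boundary variables, exactly one element of a compact *abelian* group $G_k$. These elements add under subdivision, with coefficients depending on the fields of lower degree. All the groups are unique.

- **The possible vacua** (Theorem 6.3). In each degree below $n$ there is a closed subgroup $N\subseteq G_k$, such that the field is flat modulo $N$ and Haar distributed along $N$. Together with the composition laws, this determines the vacuum on $\mathbb R^n$. For edges, $N=G_1$ gives the Ashtekar-Lewandowski measure and $N=1$ the BF vacuum.

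- **The Weyl algebra** (Theorem 7.3). For theories of paths, every momentum localized at a hypersurface is a Weyl operator. The resulting algebra is irreducible iff the vacuum is the Ashtekar-Lewandowski measure of $G_1$.

Thus, within this class of theories, the compact structure group and the composition law are consequences of background independence. So is the fact that nonabelian holonomies live on one-dimensional objects.

### 1.3 Idea of the Proof

Remove a small ball from a cell $\sigma$. Homeomorphisms preserving $\sigma$ push the remainder arbitrarily close to $\partial\sigma$. Hence, given the boundary, the variable of $\sigma$ is independent of that remainder. This is the invariance of a Haar measure, obtained before there is any group. Comparing three nested cells then gives a cancellation law. So gluing acts by isomorphisms of probability spaces, and their distributions are forced onto cosets of a compact group. In dimension two or more, a small ball does not disconnect the cell, and this makes the group abelian. Finally, averaging over small deformations of a cell is a convolution and a projection at the same time. This produces $N$.

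Several ingredients have predecessors. Recovering a group from an invariant measure goes back to Weil [22]. Proposition 2.4 is a measurable relative of the abelian group configuration of model theory [18]. The encoding of an abelian group by its parallelograms is taken from [12, 4]. Moving a vector to infinitely many orthogonal ones, as in Lemma 6.2, is a standard device, used throughout [9]. Our aim resembles that of Doplicher and Roberts [7], although the methods are unrelated.

### 1.4 Comparison with the Uniqueness Theorems

Our theorems and those of [9, 16] do not contain each other. Table 1 lists the differences.

| | LOST, Fleischhack | present paper |
|---|---|---|
| group, compactness, composition law | assumed | derived |
| configuration observables | on paths | on cells of any dimension |
| form of the momenta | assumed | derived for theories of paths |
| regularity or domain conditions | present | none |
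| vacuum cyclic for | the full algebra | the configuration observables |
| uniqueness of the invariant vector | derived | assumed |
| continuity of localization | not assumed | assumed |
| category | stratified analytic | piecewise linear |

*Table 1: Assumptions and conclusions.*

### 1.5 Structure of the Article

Section 2 contains the measure theory, which involves no geometry. Section 3 states the axioms and gives examples. Independence and cancellation are derived in Section 4. The groups are reconstructed in Section 5, the vacuum in Section 6, and the Weyl algebra in Section 7, where we also discuss the assumptions.

## 2 General Setting

### 2.1 Conventions

Random variables take values in standard Borel spaces. Variables and $\sigma$-algebras are taken modulo null sets. We write $\langle Z\rangle$ for the $\sigma$-algebra generated by $Z$, and $Z\in\mathcal A$ iff $Z$ is $\mathcal A$-measurable. Compact groups are metrizable and carry their Haar probability measure.

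An **isomorphism** of standard probability spaces is a measure preserving bijection between sets of full measure. The automorphisms of such a space $F$ form a Polish group $\operatorname{Aut}F$. We identify an isomorphism with its graph, a probability measure on the product. Since disintegrations can be chosen jointly Borel, the graphs form a Borel set, and composition, inversion and evaluation have Borel versions. The Jankov-von Neumann theorem [14, 18.1] therefore gives **measurable choice**: if, for almost every value of a parameter, there is an isomorphism with a prescribed Borel property, then it can be chosen to depend measurably on the parameter.

The following lemma eliminates superfluous variables.

**Lemma 2.1** Let $Z\in\mathcal A\vee\mathcal B$. If $\langle Z\rangle\vee\mathcal A$ is independent of $\mathcal B$ given some $\mathcal C\subseteq\mathcal A$, then $Z\in\mathcal A$.

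**Proof** $Z$ is independent of $\mathcal B$ given $\mathcal A$. Hence $f(Z)=\mathbb E[f(Z)|\mathcal A\vee\mathcal B]=\mathbb E[f(Z)|\mathcal A]$ for bounded $f$. **qed**

### 2.2 Compact Groups from Independence

**Lemma 2.2** Let $u,v$ be independent random elements of a Polish group, such that $uv$ is independent of $u$ and also independent of $v$.

Then there is a compact subgroup $G$ such that $u_0^{-1}u$, $vv_0^{-1}$ and $u_0^{-1}uvv_0^{-1}$ are Haar distributed on $G$, for all $u_0,v_0$ in the supports of $u,v$.

**Proof** The variables $gv$ and $uv$ have the same law for almost all values $g$ of $u$, hence for all $g$ in the support of $u$. The same holds on the other side. After translation we may assume $u_0=v_0=1$. Then $u$, $v$ and $uv$ have one law $\eta$, whose support lies in the closed group $G=\{g\mid g\eta=\eta\}$. If $C$ is compact with $\eta(C)>\frac12$, then $G\subseteq CC^{-1}$. So $G$ is compact with Haar measure $\eta$. Since $G=(\operatorname{supp}u)^{-1}\operatorname{supp}u$, it does not depend on $u_0,v_0$. **qed**

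**Lemma 2.3** Let $F$ be a standard probability space, let $G,G'$ be compact groups, and let $B:F\times G\to G'$ be measurable. Assume that $B(t,g)^{-1}B(u,g')$ is almost everywhere a function of $(t,u,g^{-1}g')$.

Then $B(t,g)=\theta(g)\,b(t)$ with a continuous homomorphism $\theta$ and a measurable $b$.

**Proof** For each $a\in G$, the assumption gives
$$B(u,ag')B(u,g')^{-1}=B(t,ag)B(t,g)^{-1}$$
almost everywhere. So both sides equal a constant $\theta(a)$. The map $\theta$ is a measurable homomorphism, hence continuous. Now $\theta(g)^{-1}B(t,g)$ is invariant under left translations, so it depends on $t$ only. **qed**

### 2.3 Latin Families

**Definition 2.1** Random variables $(x_0;x_1,\dots,x_m)$ form a **Latin family** iff any $m$ of them are independent and determine the remaining one.

Let $F_i$ be the value space of $x_i$ with the law of $x_i$. For $i\ge1$, fix generic values of the $x_j$ with $j\ne0,i$. Then $x_i\mapsto x_0$ is an isomorphism $L_i:F_i\to F_0$. We regard $L_i$ as a random isomorphism, being a function of these $x_j$.

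**Proposition 2.4** Let a Latin family with $m\ge3$ be given, such that each $L_i$ is a function of $(x_0,x_i)$.

Then there are a compact abelian group $A$ and isomorphisms $a_i:F_i\to A$ with
$$a_0(x_0)=a_1(x_1)+\dots+a_m(x_m).$$

**Proof** Let $x=(x_1,\dots,x_m)$, let $x'$ be an independent copy, and write $L(x)$ for $L_m$. Replace $x_i$ by $x_i'$, where $i<m$. The new value of $x_0$ is $L_ix_i'$, a function of $(x_0,x_i,x_i')$. Hence the replacement multiplies $L(x)$ from the left by an element $g_i(x_i,x'_i)\in\operatorname{Aut}F_0$. Making two replacements in either order shows that $g_i$ and $g_j$ commute almost surely for $i\neq j$. By Fubini's theorem, there is a point $o$ such that
$$L(x)=u_1\cdots u_{m-1}\,L(o),\qquad u_i:=g_i(o_i,x_i),$$
almost surely, with commuting factors $u_i$.

Being a function of $(x_0,x_m)$, the variable $L(x)$ is independent of any $m-2$ of $x_1,\dots,x_{m-1}$. As $m\ge3$, Lemma 2.2 applies to $u=u_i$ and the product $v$ of the other $u_j$. The resulting compact group $A$ lies in the group generated by $\operatorname{supp}u$ and in that generated by $\operatorname{supp}v$. These two groups commute. So $A$ is abelian and commutes with both. Therefore $\operatorname{supp}uv$ is a coset of $A$, which shows that $A$ does not depend on $i$. We obtain
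$$L(x)=a_1(x_1)\cdots a_{m-1}(x_{m-1})\,C$$
with a fixed isomorphism $C$ and Haar distributed $a_i(x_i)\in A$. The variable $x_i$ is determined by $x_0$ and the other $x_j$, hence by $a_i(x_i)$ and the other $x_j$. By Lemma 2.1, $a_i$ is an isomorphism.

Put $g=\prod_{i<m}a_i(x_i)$ and $z=Cx_m$. Then $x_0=gz$, and $g=D(x_0,z)$ for some function $D$. Moreover, $z$ is independent of $g$ and also of $x_0$. So, for almost every $z_0$, the map $a_0:=D(\cdot,z_0)$ is an isomorphism $F_0\to A$, inverse to $g\mapsto gz_0$. For a further independent Haar element $g'$ we have $D(g'x_0,z)=g'g=g'D(x_0,z)$. Thus, for almost every $z_0$, we have $a_0(g'w)=g'a_0(w)$ for almost all $(g',w)\in A\times F_0$. Hence $a_0(x_0)=g\,a_0(z)$. Put $a_m:=a_0\circ C$ and write $A$ additively. **qed**

## 3 Background Independent Theories

### 3.1 Cells

Let $M$ be a connected oriented piecewise linear (PL) manifold without boundary, of dimension $n\ge2$. For loop quantization in this category, see [24]. Let $\mathcal D$ be the group of PL homeomorphisms that are PL isotopic to the identity with compact support. It contains every PL homeomorphism supported in a ball.

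A **chart** is an orientation preserving PL embedding $\mathbb R^n\to M$. A **$k$-cell** $\sigma$ is the image of a $k$-simplex under a chart, together with the images of its faces. Its relative interior is $\sigma^\circ$. The $1$-cells are called **edges**. A **subdivision** of $\sigma$ is the image of a linear triangulation of the simplex, for any chart representing $\sigma$.

A **complex** $K$ is a finite set of cells, closed under taking faces, any two of which are disjoint or meet in a common face. We write $K^j$ for its $j$-skeleton, $|K|$ for its union, and $\mathcal D_K$ for the group of all $\varphi\in\mathcal D$ mapping each cell of $K$ to itself. If $K$ consists of $\sigma$ and its faces, we write $\mathcal D_\sigma$.

We use three standard facts [19].

- **(P1)** Two orientation preserving PL embeddings of an $n$-ball into a connected open set $V$ differ by an element of $\mathcal D$ supported in $V$. This is the disc theorem. In particular, an orientation preserving PL homeomorphism of a chart agrees, on any given compact set, with an element of $\mathcal D$ supported in the chart.
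- **(P2)** Finitely many cells, or subdivisions of cells, have a common refinement that is a complex. A $k$-simplex $\rho$ inside a $k$-simplex $\sigma$ is a cell of some subdivision of $\sigma$. For the latter, triangulate the lower convex hull of $(\rho\times0)\cup(\sigma\times1)$ without new vertices.
- **(P3)** Let $K$ subdivide a cell. Then a PL homeomorphism of $|K^j|$ preserving each cell extends to an element of $\mathcal D_K$. For this, cone over the higher cells, join with the identity on further vertices to reach an $n$-simplex, and use (P1).

### 3.2 Axioms

A commutative von Neumann algebra with a cyclic unit vector is $L_\infty(\mu)$ acting on $L_2(\mu)$, the vector being $\mathbf 1$. We may therefore use the language of probability.

Let $(\Omega,\Sigma,\mu)$ be a probability space. Let $\mathcal D$ act by $\mu$-preserving automorphisms $\alpha_\varphi$ of its measure algebra, hence on random variables. For each cell $\sigma$, let a countably generated $\sigma$-algebra $\mathcal T_\sigma$ be given, with $\mathcal T_\tau\subseteq\mathcal T_\sigma$ for the faces $\tau$ of $\sigma$. Assume that these generate $\Sigma$. For complexes $K$ and sets $Q\subseteq M$, put
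$$\mathcal T(K):=\bigvee_{\tau\in K}\mathcal T_\tau,\qquad \mathcal F(Q):=\bigvee_{\tau\subseteq Q}\mathcal T_\tau .$$
Thus $\mathcal T(\partial\sigma)$ is generated by the finitely many proper faces of $\sigma$, whereas $\mathcal F(\partial\sigma)$ is generated by all cells lying in $\partial\sigma$.

**Definition 3.1** These data form a **background independent theory**, or just a **theory**, iff the following hold.

- **Covariance.** $\alpha_\varphi\mathcal T_\sigma=\mathcal T_{\varphi\sigma}$, and $\mathcal D_\sigma$ acts trivially on $\mathcal T_\sigma$.
- **Locality.** $\mathcal T_\sigma\subseteq\mathcal T(K)$ for every subdivision $K$ of $\sigma$.
- **Continuity.** $\mathcal F(P)=\bigcap_{O}\mathcal F(O)$ for every compact polyhedron $P$, where $O$ runs over the open sets containing $P$.
- **Uniqueness of the vacuum.** Every $\mathcal D$-invariant element of $L_2(\mu)$ is constant.

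Two theories are **isomorphic** iff there is an equivariant isomorphism of their measure algebras matching the $\mathcal T_\sigma$.

The action of $\alpha_\varphi$ on $\mathcal F(Q)$ depends on $\varphi|_Q$ only. Locality and (P2) give
$$\mathcal F(P\cup Q)=\mathcal F(P)\vee\mathcal F(Q),\qquad \mathcal T_\sigma\subseteq\mathcal T_\rho\vee\mathcal F(\sigma\setminus\rho^\circ)\tag{1}$$
for compact polyhedra $P,Q$ and for $k$-simplices $\rho\subseteq\sigma$ in a chart.

An **ordered** cell has ordered vertices; for $k=n$ we admit positively oriented orders only. By (P1), $\mathcal D$ is transitive on ordered $k$-cells. Choose a variable generating $\mathcal T_\sigma$ for one of them, and transport it. This gives variables $X_\sigma$, with values in a standard Borel space $V_k$, such that
$$\mathcal T_\sigma=\langle X_\sigma\rangle,\qquad\alpha_\varphi X_\sigma=X_{\varphi\sigma}.$$
The cells of a complex will always be ordered in some arbitrary way.

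### 3.3 Examples

**Example 1** The following are theories, and so are their independent products:

- independent, identically distributed variables attached to the points of $M$;
- the parallel transports of a compact group under the Ashtekar-Lewandowski measure, i.e., independent and Haar distributed on the edges of each graph;
- the Haar measure on the dual of the discrete group of PL $k$-chains with coefficients in a countable abelian group, for $1\le k<n$.

In each case $L_2(\mu)$ is an orthogonal sum of subspaces labelled by compact polyhedra, namely the supports of spin networks or chains. The space $L_2(\mathcal F(Q))$ is the sum over the supports contained in $Q$. This gives continuity. Nonempty supports have infinite orbits, which gives uniqueness of the vacuum (cf. [17]).

**Example 2** Let $N$ be a closed normal subgroup of a compact group $G$. Let $h^0$ have the Ashtekar-Lewandowski distribution for $N$, and let the $g_x$, $x\in M$, be further independent Haar elements of $G$. Consider only the observables
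$$h_\gamma:=g_x^{-1}h^0_\gamma\, g_y,$$
where $\gamma$ runs from $x$ to $y$. For $N=G$ this is the Ashtekar-Lewandowski measure. For $N=1$ it is the restriction of the BF vacuum [5] to parallel transports.

Only continuity needs an argument. Let $f$ be bounded and lie in all $\mathcal F(O)$, $O\supseteq P$. By Example 1, $f$ depends only on the restriction of $(g,h^0)$ to $P$. It is invariant under the measure preserving substitutions $g_x\mapsto c_xg_x$, $h^0_\gamma\mapsto c_xh^0_\gamma c_y^{-1}$, where $x\mapsto c_xN$ is locally constant near $P$. Take a graph in $P$ meeting each component of $P$ in a connected set. On it, these substitutions act transitively on the pairs $(g,h^0)$ with given $h$. So the conditional expectation of $f$ on this graph depends on $h$ only. Passing to the limit over graphs gives $f\in\mathcal F(P)$.

## 4 Independence and Cancellation

From now on a theory is fixed.

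### 4.1 Independence

**Lemma 4.1** If a PL $n$-ball $B$ is disjoint from a compact set $Q$, then $\mathcal F(B)$ and $\mathcal F(Q)$ are independent.

**Proof** Let $f\in L_2(\mathcal F(B))$ be real. By (P1), each orientation preserving PL embedding $e$ of $B$ defines a copy $f_e$ of $f$. The complement of a ball is connected. Hence $\mathbb E[f_ef_{e'}]$ has the same value $C$ for all pairs $e,e'$ with disjoint images.

Take embeddings $e_i$ whose images are disjoint and shrink to a point. The Cesàro means of the $f_{e_i}$ converge to a vector of squared norm $C$. For two sequences shrinking to different points, the limits have scalar product $C$, so they coincide. The limit is thus independent of the sequence. It is therefore invariant and equals $\mathbb Ef$.

Now choose the sequence in the component of $M\setminus Q$ containing $B$. For $g\in L_2(\mathcal F(Q))$, (P1) gives $\mathbb E[f_{e_i}g]=\mathbb E[fg]$ for all $i$. Hence $\mathbb E[fg]=\mathbb Ef\,\mathbb Eg$. **qed**

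**Lemma 4.2** Let $P$ be a compact polyhedron, $Q$ a compact set and $f\in L_2(\mu)$. Assume that for each open $O\supseteq P$ some $\varphi\in\mathcal D$ fixes $f$ and maps $Q$ into $O$.

Then $\|\mathbb E[f|\mathcal F(Q)]\|\le\|\mathbb E[f|\mathcal F(P)]\|$. If $P\subseteq Q$, the two conditional expectations coincide.

**Proof** We have $\|\mathbb E[f|\mathcal F(Q)]\|=\|\mathbb E[f|\mathcal F(\varphi Q)]\|\le\|\mathbb E[f|\mathcal F(O)]\|$. Let $O$ decrease to $P$ and use continuity. **qed**

When dealing with $k$-cells, $k\ge1$, we work in a chart, identified with $\mathbb R^k\times\mathbb R^{n-k}$. We write $\mathrm{pr}$ for the projection to $\mathbb R^k$, and $r\sigma$ for the simplex $\sigma$ scaled by $r$ about its barycentre. We let $\mathcal L$ be the $\sigma$-algebra generated by all cells of dimension less than $k$ in the chart.

**Proposition 4.3**

1. Let $\sigma\subseteq\mathbb R^k$ be a $k$-simplex, and let $Q\subseteq\mathbb R^n$ be compact with $\sigma\not\subseteq\mathrm{pr}\,Q$. Then every $\mathcal D_\sigma$-invariant $f\in L_2(\mu)$ satisfies
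$$\mathbb E[f\,|\,\mathcal L\vee\mathcal F(Q)]=\mathbb E[f\,|\,\mathcal F(\partial\sigma)].$$
2. If $P_1,\dots,P_m\subseteq\mathbb R^k$ are compact polyhedra with disjoint interiors, then the $\mathcal F(P_i)$ are independent given $\mathcal L$.

**Proof** 1. Adding finitely many cells of dimension less than $k$ to $Q$ preserves the hypothesis. By martingale convergence, we may therefore drop $\mathcal L$ and assume $\partial\sigma\subseteq Q$. Choose $p\in\sigma^\circ\setminus\mathrm{pr}\,Q$. Expand a small simplex around $p$ until it nearly fills $\sigma$, and contract a large simplex nearly onto $\sigma$. This gives a PL homeomorphism $\psi$ of $\mathbb R^k$ fixing $\partial\sigma$ pointwise and mapping $\mathrm{pr}\,Q$ into any prescribed neighbourhood of $\partial\sigma$. For small $\varepsilon>0$, the map $\psi\times\varepsilon\,\mathrm{id}$ does the same for $Q$. Apply (P1) and Lemma 4.2.

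2. Triangulate $\bigcup_iP_i$ with the $P_i$ as subcomplexes. By the first part, the variables of the $k$-simplices are independent given $\mathcal L$. Pass to the limit over all such triangulations, using locality. **qed**

### 4.2 Cancellation

**Proposition 4.4** Let $K$ subdivide a $k$-cell $\sigma$, $k\ge1$, and let $\rho\in K$ be a $k$-cell. Then
$$\mathcal T_\rho\subseteq\mathcal T_\sigma\vee\mathcal T(K\setminus\{\rho\})\vee\mathcal F(\partial\rho)\subseteq\mathcal T_\sigma\vee\mathcal F(\sigma\setminus\rho^\circ).$$

**Proof** Work in a chart in which $K$ is linear. Put $\rho_1=\frac12\rho$, $\rho_2=\rho$ and $\rho_3=r\rho$, with $r$ so large that $\sigma\subseteq\rho_3^\circ$. Write $\mathcal T_i=\mathcal T_{\rho_i}$ and
$$R=\rho_2\setminus\rho_1^\circ,\qquad R'=\rho_3\setminus\rho_2^\circ,\qquad\mathcal G=\mathcal L\vee\mathcal F(R\cup R').$$
By (1),
$$\mathcal G\vee\mathcal T_3\subseteq\mathcal G\vee\mathcal T_2\subseteq\mathcal G\vee\mathcal T_1 .\tag{2}$$

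Let $f\in\mathcal T_1$ be bounded. Since $\mathcal F(R')$ is independent of $\mathcal F(\rho_2)$ given $\mathcal L$,
$$\mathbb E[f|\mathcal G\vee\mathcal T_2]=\mathbb E[f|\mathcal L\vee\mathcal F(R)\vee\mathcal T_2].$$
Some $\varphi\in\mathcal D$, supported in the chart, fixes $\rho_1$ pointwise and maps the cell $\rho_2$ to the cell $\rho_3$. It carries the right-hand side to $\mathbb E[f|\mathcal G\vee\mathcal T_3]$. So the conditional expectations of $f$ on the first two algebras in (2) have the same norm, and hence coincide.

Both conditional expectations are linear over $L_\infty(\mathcal G)$. They therefore agree on all of $L_2(\mathcal G\vee\mathcal T_1)$, and the first inclusion in (2) is an equality. Using (1) for $\sigma\subseteq\rho_3$, we get
$$\mathcal T_\rho\subseteq\mathcal G\vee\mathcal T_3\subseteq\mathcal G\vee\mathcal T_\sigma.$$

Put $\mathcal C=\mathcal T(K\setminus\{\rho\})\vee\mathcal F(\partial\rho)\subseteq\mathcal G$. By Proposition 4.3, $\mathcal T_\rho$ is independent of $\mathcal G$ given $\mathcal C$. As $\mathcal T_\sigma\subseteq\mathcal C\vee\mathcal T_\rho$, Lemma 2.1 applies with $\mathcal A=\mathcal C\vee\mathcal T_\sigma$ and $\mathcal B=\mathcal G$. **qed**

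### 4.3 Invariant Observables

**Proposition 4.5** Let $K$ subdivide a cell. Then every $\mathcal D_K$-invariant $f\in L_2(\mathcal F(|K^j|))$ is $\mathcal T(K^j)$-measurable.

**Proof** We use induction on $j$, the case $j=0$ being trivial. Let $\mathcal I\supseteq\mathcal T(K)$ consist of the $\mathcal D_K$-invariant events. For $0<r<1$, obtain $Q_r$ from $|K^j|$ by deleting $(r\tau)^\circ$ from each $j$-cell $\tau$. More generally, let $Q$ arise by deleting an arbitrary open $j$-simplex from each $j$-cell. By the disc theorem in $\tau^\circ$ and (P3), for every $r$ some element of $\mathcal D_K$ maps $Q$ into $Q_r$.

As $r\to1$, the sets $Q_r$ decrease to $|K^{j-1}|$. So Lemma 4.2 gives
$$\mathbb E[g|\mathcal F(Q_{1/2})]=\mathbb E[g|\mathcal F(|K^{j-1}|)]$$
for $g\in L_2(\mathcal I)$. The right-hand side is $\mathcal D_K$-invariant, hence in $\mathcal T(K^{j-1})$ by induction. Thus $\mathcal I$ is independent of $\mathcal F(Q_{1/2})$ given $\mathcal T(K^{j-1})$.

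By locality, $f$ is a limit of functions $f'\in\mathcal T(K')$, with $K'$ a linear subdivision of $K^j$. Obtain $Q$ by deleting one open $j$-cell of $K'$ from each $j$-cell of $K$. Proposition 4.4 gives $f'\in\mathcal T(K^j)\vee\mathcal F(Q)$. Applying an element of $\mathcal D_K$, which fixes $f$, we may replace $Q$ by $Q_{1/2}$. Hence $f\in\mathcal T(K^j)\vee\mathcal F(Q_{1/2})$, and Lemma 2.1 removes the second term. **qed**

**Corollary 4.6** In Propositions 4.3 and 4.4, $\mathcal F(\partial\sigma)$ and $\mathcal F(\partial\rho)$ may be replaced by $\mathcal T(\partial\sigma)$ and $\mathcal T(\partial\rho)$.

Moreover, let $K$ subdivide a $k$-cell $\sigma$ into $k$-cells $\tau_1,\dots,\tau_m$, and put $y_K:=(X_\tau)_{\tau\in K^{k-1}}$. Then, given $y_K$, the family $(X_\sigma;X_{\tau_1},\dots,X_{\tau_m})$ is almost surely Latin. Its conditional law given $y_K$ equals that given $\mathcal L$.

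**Proof** The first replacement follows from Proposition 4.5. We may then take $\mathcal C=\mathcal T(K\setminus\{\rho\})$ at the end of the proof of Proposition 4.4. The independence statements follow from Proposition 4.3. Each variable is determined by $y_K$ and the others, by locality and Proposition 4.4. **qed**

## 5 Reconstruction of the Gauge Groups

### 5.1 Edges

Put $\xi_x:=X_x$ for points $x$. By Lemma 4.1, these variables are independent. Call their common law $\nu$. Below, $\gamma$ denotes an edge from $x$ to $y$.

**Proposition 5.1** There are a compact group $G$ and a Borel map $h:V_1\to G$ such that $h_\gamma:=h(X_\gamma)$ has the following properties:

- it is Haar distributed and independent of $(\xi_x,\xi_y)$;
- together with $\xi_x$ and $\xi_y$, it generates $\mathcal T_\gamma$;
- $h_{\gamma_1\gamma_2}=h_{\gamma_1}h_{\gamma_2}$ for every subdivision $\gamma=\gamma_1\gamma_2$.

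For any other such pair $(G',h')$, there are an isomorphism $\theta:G\to G'$ of compact groups and a measurable $b$ with $h'_\gamma=b(\xi_x)^{-1}\theta(h_\gamma)\,b(\xi_y)$.

**Proof** Let $F(s,t)$ be $V_1$ with the conditional law of $X_\gamma$ given $(\xi_x,\xi_y)=(s,t)$. All subdivisions of edges into two pieces are $\mathcal D$-equivalent. So locality gives one Borel product on $V_1$ with $X_{\gamma_1\gamma_2}=X_{\gamma_1}X_{\gamma_2}$. Subdividing an edge into three pieces shows that this product is almost surely associative.

Let $s,t,u,v$ be the values of $\xi$ at four consecutive points. Let $a\in F(s,t)$ and $a'\in F(t,u)$ be independent. By Corollary 4.6, left multiplication by $a$ is almost surely an isomorphism $L_a:F(t,v)\to F(s,v)$. Associativity gives $L_{aa'}=L_aL_{a'}$. For independent $c\in F(t,v)$, the element $a$ is determined by $(c,L_ac)$. By Lemma 2.1, it is determined by $L_a$, given $s,t,v$.

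Fix $v$ so that all this holds for almost all values of the other variables. Almost all $F(s,v)$ are then isomorphic to one space $F$. Choosing these isomorphisms measurably, we may regard $L_a$ as an element of $\operatorname{Aut}F$. Let $\eta_{st}$ be its law for $a\in F(s,t)$, and $C_{st}$ the support of that law.

Given $(s,t,u)$, the product $aa'$ is independent of $a$ and also of $a'$. By Lemma 2.2, for almost all $(s,t,u)$:

- $C_{st}^{-1}C_{st}=C_{tu}C_{tu}^{-1}$ is a compact group, and $\eta_{tu}$ is a right translate of its Haar measure;
- $g\,\eta_{tu}=\eta_{su}$ for all $g\in C_{st}$.

The group in the first item depends on $t$ only. So we can fix a generic value $r$ and a compact group $G$ with the following properties. For almost all $t$, the measure $\eta_{rt}$ is uniform on a coset $Gg_t$, where $g_t\in C_{rt}$ is chosen measurably. For almost all $(s,t)$, we have $g_s\eta_{st}=\eta_{rt}$. Define
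$$h(a):=g_s\,L_a\,g_t^{-1}\qquad\text{for }a\in F(s,t).$$
Given $(s,t)$, its law is $\eta_{rt}g_t^{-1}$, the Haar measure of $G$. It is multiplicative, and it determines $a$ given $(s,t)$.

For the last claim, write $h'_\gamma=\Phi(\xi_x,\xi_y,h_\gamma)$. Multiplicativity gives
$$\Phi(t,u,g^{-1}g')=\Phi(r,t,g)^{-1}\Phi(r,u,g')$$
almost everywhere. Apply Lemma 2.3 to $B=\Phi(r,\cdot,\cdot)$ for generic $r$. This gives the formula. The homomorphism $\theta$ is surjective because $h'_\gamma$ is Haar distributed given $(\xi_x,\xi_y)$. It is injective because these three variables determine $h_\gamma$. **qed**

### 5.2 Higher Cells

Let $k\ge2$. We write $F_\sigma$ for $V_k$ with the conditional law of $X_\sigma$ given $\mathcal T(\partial\sigma)$. The next lemma is the point where the dimension matters.

**Lemma 5.2** Let $K$ subdivide a $k$-cell $\sigma$, and let $\rho\in K$ be a $k$-cell with $\sigma^\circ\setminus\rho$ nonempty and connected. Let $L:F_\rho\to F_\sigma$ be the random isomorphism of the Latin family of $K$.

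Then $L$ is a function of $(y_K,X_\rho,X_\sigma)$.

**Proof** Let $R$ be the closure of $\sigma\setminus\rho$. For a polyhedron $T\subseteq R$, let $R_T$ be the closure of $R\setminus T$. Put $\mathcal G=\mathcal L\vee\mathcal F(\rho)\vee\mathcal T_\sigma$, and call $T$ *removable* iff $L\in\mathcal G\vee\mathcal F(R_T)$.

1. *Every $k$-simplex $\tau\subseteq R$ is removable.* The graph of $L$ is the conditional law of $(X_\rho,X_\sigma)$ given $\mathcal L\vee\mathcal F(R)$. By (1), this pair lies in $\mathcal L\vee\mathcal T_\tau\vee\mathcal F(R_\tau)\vee\mathcal F(\rho)$. Since $\mathcal F(\rho)$ is independent of $\mathcal F(R)$ given $\mathcal L$, we get $L\in\mathcal L\vee\mathcal T_\tau\vee\mathcal F(R_\tau)$. By (P2) and Proposition 4.4, $\mathcal T_\tau\subseteq\mathcal G\vee\mathcal F(R_\tau)$.

2. *If $T$ and $T'$ are removable and their interiors meet, then $T\cup T'$ is removable.* Consider $\rho$, $R_{T\cup T'}$ and the closures of $T\setminus T'$ and $T'\setminus T$. These four polyhedra have disjoint interiors and do not cover $\sigma$. By Proposition 4.3, their four $\sigma$-algebras and $\mathcal T_\sigma$ are independent given $\mathcal L$. Now $L$ is determined by $\mathcal G\vee\mathcal F(R_{T\cup T'})$ together with either one of the last two polyhedra. By Lemma 2.1, neither is needed.

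3. *$R$ is removable.* Triangulate $R$, and add a small simplex across each common facet of two $k$-simplices. The interior of $R$ is connected, so steps 1 and 2 apply successively to all these simplices.

Thus $L\in\mathcal G$. Given $(y_K,X_\rho)$, the variables of $K$ are independent of $\mathcal L\vee\mathcal F(\rho)$. Lemma 2.1 gives the assertion. **qed**

**Lemma 5.3** Let $K$ subdivide a $k$-cell $\sigma$, and let $K'$ be the barycentric subdivision of $K$.

Then, for almost every value of $y_{K'}$, there are a compact abelian group $A$ and isomorphisms $a_\sigma,a_\tau,a_\rho$ from $F_\sigma,F_\tau,F_\rho$ to $A$, such that
$$a_\sigma(X_\sigma)=\sum_{\tau}a_\tau(X_\tau),\qquad a_\tau(X_\tau)=\sum_{\rho\subseteq\tau}a_\rho(X_\rho).\tag{3}$$
Here $\tau$ and $\rho$ run over the $k$-cells of $K$ and $K'$.

**Proof** $K'$ has at least three $k$-cells. Each of them, say $\rho$, meets $\partial\sigma$ in a single proper face or not at all. As $k\ge2$, the set $\partial\rho\cap\sigma^\circ$ is connected, and hence so is $\sigma^\circ\setminus\rho$. Lemma 5.2 and Proposition 2.4 give $a_\sigma(X_\sigma)=\sum_\rho a_\rho(X_\rho)$.

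Let $s_\tau$ be the sum over $\rho\subseteq\tau$. Fix the variables of the $k$-cells of $K'$ outside $\tau$. Then $s_\tau$ and $X_\sigma$ determine each other, and so do $X_\sigma$ and $X_\tau$ by Corollary 4.6. By Lemma 2.1, $s_\tau=a_\tau(X_\tau)$ for an isomorphism $a_\tau$. **qed**

So far, the group depends on the subdivision and on the lower variables. We now remove this dependence.

**Proposition 5.4** There are a compact abelian group $G_k$ and a Borel map $h:V_k\to G_k$ such that $h_\sigma:=h(X_\sigma)$ has the following properties:

- it is Haar distributed and independent of $\mathcal T(\partial\sigma)$;
- together with $\mathcal T(\partial\sigma)$, it generates $\mathcal T_\sigma$;
- for every subdivision $K$ of $\sigma$,
$$h_\sigma=c_K+\sum_{\tau\in K,\ \dim\tau=k}t_{K,\tau}(h_\tau),\tag{4}$$
where $c_K\in G_k$ and the group automorphisms $t_{K,\tau}$ are measurable functions of $y_K$.

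These properties determine $G_k$ up to isomorphism.

**Proof**

1. *The law of parallelograms.* Take a subdivision $K$ and split its $k$-cells into two nonempty sets. Given $y_K$, write $X_\sigma=p(w,z)$, where $w$ and $z$ collect the variables of the two sets. Let $w',z'$ be conditionally independent copies, and let $\pi_\sigma$ be the conditional law of
$$\big(p(w,z),\ p(w',z),\ p(w,z'),\ p(w',z')\big).$$
By Corollary 4.6, it is unchanged when $K$ is refined and the splitting is inherited. By (3), the map $a_\sigma$ carries it to the Haar measure $\pi_A$ of
$$\{u\in A^4\mid u_1-u_2-u_3+u_4=0\},$$
whatever the splitting. By (P2), $\pi_\sigma$ is then independent of $K$ as well. So $\pi_\sigma$ is a $\mathcal D_\sigma$-invariant, $\mathcal L$-measurable random measure on $V_k^4$. By Proposition 4.3 and Corollary 4.6, $\pi_\sigma\in\mathcal T(\partial\sigma)$.

2. *Affine coordinates.* Call an isomorphism $F_\sigma\to A$ *affine* iff it carries $\pi_\sigma$ to $\pi_A$. By (3), both $a_\sigma$ and the $a_\tau$ are affine. If $\Phi:A\to A'$ is the transition map between two affine isomorphisms, then $\Phi(u')-\Phi(u)$ is almost everywhere a function of $u'-u$. By Lemma 2.3, $\Phi$ is a group isomorphism followed by a translation.

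3. *The group is constant.* Take a subdivision with two disjoint $k$-cells $\tau,\tau'$. By step 2, almost surely some isomorphism carries $\pi_\tau$ to $\pi_{\tau'}$. This is an analytic, hence measurable, condition on the pair of measures. By Lemma 4.1 and covariance, $\pi_\tau$ and $\pi_{\tau'}$ are independent and have the law of $\pi_\sigma$. By Fubini's theorem, there is one group $G_k$ such that $F_\sigma$ almost surely admits an affine isomorphism to $G_k$. Choose it as a measurable function of $\pi_\sigma$, and let $h_\sigma$ be its value at $X_\sigma$. This gives the first two properties.

4. *The composition law.* Step 2 turns (3) into (4), with coefficients depending at first on $y_{K'}$. But $h_\sigma$ is a function of $y_K$ and the $h_\tau$, and the $h_\tau$ are independent Haar elements given $y_{K'}$. So the coefficients are uniquely and measurably determined by $y_K$.

Finally, any $h$ with the three properties is affine, so step 2 gives uniqueness. **qed**

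### 5.3 Structure Theorem

**Theorem 5.5** For every background independent theory there are compact groups $G_1,\dots,G_n$, variables $\xi_x$ for the points, and $G_k$-valued variables $h_\sigma$ for the ordered $k$-cells, with the following properties.

1. We have $\alpha_\varphi\xi_x=\xi_{\varphi x}$ and $\alpha_\varphi h_\sigma=h_{\varphi\sigma}$. Each $\mathcal T_\sigma$ is generated by these variables for $\sigma$ and its faces.
2. The $\xi_x$ are independent with a common law $\nu$. Each $h_\sigma$ is Haar distributed and independent of the variables of the proper faces of $\sigma$.
3. There are an automorphism $\theta$ of $G_1$ and a measurable map $b$ such that
$$h_{\gamma_1\gamma_2}=h_{\gamma_1}h_{\gamma_2},\qquad (h_{\gamma^{-1}})^{-1}=b(\xi_x)^{-1}\,\theta(h_\gamma)\,b(\xi_y)$$
for all edges $\gamma=\gamma_1\gamma_2$ from $x$ to $y$.
4. For $k\ge2$, the group $G_k$ is abelian, and (4) holds for all subdivisions.

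The groups are unique up to isomorphism.

**Proof** Combine Propositions 5.1 and 5.4. The formula for $\gamma^{-1}$ is the uniqueness statement of Proposition 5.1, applied to $h'_\gamma=(h_{\gamma^{-1}})^{-1}$. **qed**

The trivial subdivision is allowed in (4). So that formula also describes a change of the order of the vertices.

## 6 The Vacuum

### 6.1 Curvature Groups

In this section all groups are written multiplicatively. If $\tau$ is a facet of a $(k+1)$-cell, the union $\tau'$ of the other facets is called the opposite **horn**. For $k\ge1$ it is a $k$-cell with the same proper faces as $\tau$, and we order it like $\tau$.

For a $k$-simplex $\tau\subseteq\mathbb R^k$ with barycentre $0$ and $k<n$, define the **lenses**
$$U_\lambda(\tau):=\operatorname{conv}\big(\tau\cup\lambda C\big),\qquad C:=\{0\}\times[-1,1]^{n-k}.$$
Let a closed polyhedron $Q$ meet $\tau$ at most in $\partial\tau$. On $\tau$, the distance to $Q$ then dominates a multiple of the distance to $\partial\tau$. Hence $Q$ misses the interior of $U_\lambda(\tau)$ for small $\lambda$.

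For an interior point $v$ of a lens, the **cone map** to $v$ moves $0$ to $v$, fixes the boundary and the exterior of the lens, and is linear on the segments from $0$ to the boundary. It belongs to $\mathcal D$.

**Proposition 6.1** Let $1\le k<n$. For each ordered $k$-cell $\tau$ there is a closed normal subgroup $N_\tau\subseteq G_k$ with the following properties. It is a fixed measurable function of the variables of the proper faces, and it is a constant $N$ if $k=1$.

1. If $Q$ is a compact polyhedron with $Q\cap\tau=\partial\tau$, then the law of $h_\tau$ given $\mathcal F(Q)$ is $N_\tau$-invariant.
2. If $\tau'$ is a horn opposite to $\tau$, then $h_\tau\in N_\tau h_{\tau'}$.

We call $N_\tau$ the **curvature group**.

**Proof** By covariance, we may fix $\tau$ as above. Write $U_\lambda=U_\lambda(\tau)$, and let $y$ collect the variables of the proper faces of $\tau$.

*Step 1: averaging.* Let $E_\lambda$ project onto the vectors invariant under all elements of $\mathcal D$ supported in $U_\lambda$. Let $f\in L_2(\mathcal T_\tau)$. By (P1), scaling in $\mathbb R^{n-k}$ gives elements of $\mathcal D_\tau$ mapping any lens to any other. So $\|E_\lambda f\|$ does not depend on $\lambda$. Since the projections are nested, $f^\flat:=E_\lambda f$ does not depend on $\lambda$ either.

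By the mean ergodic theorem, $f^\flat$ is a limit of convex combinations of translates of $f$ that lie in $\mathcal F(U_\lambda)$. As $\lambda$ is arbitrary, continuity gives $f^\flat\in\mathcal F(\tau)$.

Any PL homeomorphism $\psi$ of $\tau$ preserving the faces extends to $U_1$ by joining it with the identity on $\partial C$, and then to some $\hat\psi\in\mathcal D_\tau$. This map preserves $U_1$, so it fixes $f^\flat$. Hence $f^\flat$ is $\mathcal D_\tau$-invariant, and $f^\flat\in\mathcal T_\tau$ by Proposition 4.5.

If $Q\cap\tau=\partial\tau$, then $E_\lambda$ is the identity on $L_2(\mathcal F(Q))$ for small $\lambda$. Thus
$$\mathbb E[f-f^\flat\,|\,\mathcal F(Q)]=0.\tag{5}$$

*Step 2: a partly displaced cell.* Fix $v\in\partial C$. For $0<r\le1$, let $\varphi_r$ be the cone map of $U_2(r\tau)$ to $v$. The cell $\tau_r:=\varphi_r\tau$ arises from $\tau$ on replacing $r\tau$ by the cone from $v$ over $\partial(r\tau)$. In particular, $\tau_1$ is a horn opposite to $\tau$.

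For $r<1$, a suitable $\hat\psi$ maps $\tau_{1/2}$ to $\tau_r$. Moreover, $\tau_r$ approaches $\tau_1$ as $r\to1$. So Lemma 4.2 and (5) for $Q=\tau_1$ give $\mathbb E[f-f^\flat|\mathcal F(\tau_{1/2})]=0$. Write $\varphi=\varphi_{1/2}$. Since $f^\flat=\alpha_\varphi f^\flat\in\mathcal T_{\varphi\tau}$, we obtain
$$\mathbb E[f\,|\,\mathcal T_{\varphi\tau}]=\alpha_\varphi f^\flat.\tag{6}$$

*Step 3: averaging is a convolution.* Put $\rho=\frac12\tau$ and $D:=h_\tau h_{\varphi\tau}^{-1}$. The map $\varphi$ fixes $\tau\setminus\rho^\circ$ pointwise. For $k=1$, write $\tau=\gamma_1\rho\gamma_2$. For $k\ge2$, choose a subdivision $K$ of $\tau$ containing $\rho$. Theorem 5.5 gives, respectively,
$$D=h_{\gamma_1}h_\rho h_{\varphi\rho}^{-1}h_{\gamma_1}^{-1}\qquad\text{and}\qquad D=t_{K,\rho}\big(h_\rho h_{\varphi\rho}^{-1}\big).$$
In both cases, Proposition 4.3 shows that $h_\tau$ is Haar distributed and independent of $(y,D)$. The same then holds for $h_{\varphi\tau}=D^{-1}h_\tau$. Let $\eta_y$ be the law of $D$ given $y$. For $f=\Phi(y,h_\tau)$, equation (6) becomes
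$$f^\flat=\int\Phi(y,g\,h_\tau)\,\mathrm d\eta_y(g).$$

Since $f\mapsto f^\flat$ is a projection, $\eta_y*\eta_y=\eta_y$ almost surely. An idempotent probability measure on a compact group is the Haar measure of a closed subgroup [13]. Let $N_\tau$ be that subgroup.

For $k=1$, the variable $y$ is independent of $(h_\rho,h_{\varphi\rho})$ by Lemma 4.1. By Proposition 4.3, $h_{\gamma_1}$ is Haar distributed and independent of these three variables. So $\eta_y$ is constant and invariant under conjugation.

*Step 4.* The first assertion now follows from (5). For the second, a function $f$ of $y$ and $N_\tau h_\tau$ equals $f^\flat$, so it is invariant under $\varphi_1$. By (P1), every pair $(\tau,\tau')$ is $\mathcal D$-equivalent to $(\tau,\tau_1)$ for a suitable $v$. Note that $f^\flat$, and hence $N_\tau$, does not depend on $v$. **qed**

### 6.2 Determination of the Measure

**Lemma 6.2** Let $\rho$ be a cell with a facet $\tau$ and opposite horn $\tau'$. Let $Q$ be a compact polyhedron with $Q\cap\rho=\tau'$.

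Then $h_\rho$ is Haar distributed and independent of $\mathcal F(Q\cup\tau)$.

**Proof** Take a thin lens around $\tau$ whose interior misses $Q$. Let $\varphi$ be its cone map to a point of $\rho^\circ$. Then $\varphi$ fixes $Q$ pointwise, and $\varphi\rho\subsetneq\rho$.

Let $f=\chi(h_\rho)\,g$, where $\chi$ is bounded with Haar mean zero and $g\in\mathcal F(\tau)$ is bounded. By Proposition 4.3 and Corollary 4.6, $f$ is orthogonal to $L_2(\mathcal F(\varphi\rho))$. So the vectors $\alpha_\varphi^if$, $i\ge0$, are mutually orthogonal. They all have the same scalar product with any given $g'\in L_2(\mathcal F(Q))$, which must therefore vanish. By (1), the products $gg'$ are total in $L_2(\mathcal F(Q\cup\tau))$. **qed**

A complex is **collapsible** iff it can be built from one vertex by steps of the following kind: add a cell $\rho$ together with a facet $\tau$, the opposite horn $\tau'$ being already present.

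**Theorem 6.3** On a collapsible linear complex in a chart, the vacuum is the following iterated Haar measure. The variable of the first vertex has law $\nu$. In each step, conditionally on all previous variables:

1. if $\tau$ is a vertex, $\xi_\tau$ has law $\nu$; otherwise $h_\tau$ is uniform on the coset $N_\tau h_{\tau'}$;
2. after that, $h_\rho$ is Haar distributed.

For $M=\mathbb R^n$, a theory is determined up to isomorphism by $\nu$, the groups $G_k$, the composition and reversal laws of Theorem 5.5, and the curvature groups.

**Proof** The element $h_{\tau'}$ is computed from the previous variables by Theorem 5.5. The first item is Lemma 4.1 for vertices and Proposition 6.1 otherwise. The second is Lemma 6.2.

Finitely many cells in $\mathbb R^n$ are subdivided by a triangulation of a large simplex. This triangulation has a collapsible subdivision [23]. The joint law on the latter, together with the composition laws, gives the joint law on the original cells. **qed**

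**Corollary 6.4** For any $M$, the following are equivalent.

1. $\mathcal F(P)\cap\mathcal F(Q)=\mathcal F(P\cap Q)$ for all compact polyhedra of dimension less than $n$.
2. $N_\tau=G_k$ for all $k$-cells $\tau$ with $1\le k<n$.
3. On every complex of dimension less than $n$, all the variables $\xi_x$ and $h_\sigma$ are independent.

In this case, the edge variables have the Ashtekar-Lewandowski distribution on each graph.

**Proof** Assume 1. The coset $N_\tau h_\tau$ lies in $\mathcal F(\tau)\cap\mathcal F(\tau')=\mathcal F(\partial\tau)$. But $h_\tau$ is Haar distributed given $\mathcal F(\partial\tau)$. This gives 2. From 2 we get 3 by removing maximal cells one at a time, using Proposition 6.1 and Lemma 4.1. Finally, 3 makes $\mathcal F(P)$ and $\mathcal F(Q)$ independent given $\mathcal F(P\cap Q)$, which implies 1. **qed**

## 7 Reconstruction of the Weyl Algebra

### 7.1 Path Theories

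We now specialize to pure quantum geometry. The last condition below says, without reference to a group, that a retraced piece of a path is irrelevant.

**Definition 7.1** A theory is a **path theory** iff

- $\mathcal T_x$ is trivial for all points $x$;
- each $\mathcal T_\sigma$ is generated by the edges of $\sigma$;
- $\mathcal T_{\gamma_1^{-1}\gamma_3}\subseteq\mathcal T_{\gamma_1^{-1}\gamma_2}\vee\mathcal T_{\gamma_2^{-1}\gamma_3}$, where the $\gamma_i$ are the segments from the centre of an equilateral triangle in a chart to its vertices.

In a path theory, $G_k$ is trivial for $k\ge2$. We write $G=G_1$.

**Proposition 7.1** In a path theory, $h_{\gamma^{-1}}=h_\gamma^{-1}$. So $h$ is a random generalized connection with structure group $G$.

For $M=\mathbb R^n$, the isomorphism classes of path theories correspond bijectively to those of pairs $(G,N)$, with $G$ compact and $N$ closed and normal. They are represented by Example 2.

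**Proof** Here $b$ is constant and can be absorbed into $\theta$. The variables $h_i=h_{\gamma_i}$ are independent by Proposition 4.3. Hence so are $p=\theta(h_1)^{-1}h_2$, $q=\theta(h_2)^{-1}h_3$ and $h_2$. By assumption,
$$\theta(h_1)^{-1}h_3=p\,h_2^{-1}\theta(h_2)\,q$$
is a function of $(p,q)$. So $h_2^{-1}\theta(h_2)$ is constant, and $\theta=\mathrm{id}$.

By Theorem 6.3, $(G,N)$ determines the theory on $\mathbb R^n$. The group $N$ is the support of $h_\tau h_{\tau'}^{-1}$, so Example 2 realizes every pair. Isomorphic theories give isomorphic pairs by Proposition 5.1. **qed**

### 7.2 Momenta

An exponentiated momentum acts by conjugation on the configuration observables. We ask that it preserve localization, that it only notice paths leaving or entering a given hypersurface, and that it be built from this hypersurface alone.

**Definition 7.2** Let $S$ be an $(n-1)$-cell. A **momentum** for $S$ is an automorphism $\beta$ of $L_\infty(\mu)$, not assumed to preserve $\mu$, such that

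- $\beta\mathcal F(\gamma)=\mathcal F(\gamma)$ for all edges $\gamma$;
- $\beta$ is the identity on $\mathcal F(\gamma)$ if $\gamma\subseteq S$ or $\gamma\cap S^\circ=\varnothing$;
- $\beta$ commutes with $\mathcal D_S$.

Choose a chart in which $S$ is a simplex in $\mathbb R^{n-1}\times\{0\}$. Call a straight edge **positive** or **negative** iff it runs from $S^\circ$ into the upper or lower open half-space. Up to reversal, every edge can be subdivided into such edges, edges in $S$, and edges missing $S^\circ$.

**Proposition 7.2** In a path theory, the momenta for $S$ correspond bijectively to the pairs $(g_+,g_-)\in N\times N$, via
$$\beta h_\gamma=g_\pm h_\gamma\qquad\text{for positive and negative }\gamma,\text{ respectively}.\tag{7}$$
All of them preserve $\mu$.

**Proof** The group $\mathcal D_S$ is transitive on positive edges. Indeed, a linear map fixing the hyperplane makes such an edge a vertical unit segment, and a map $\psi\times\mathrm{id}$ moves its foot within $S^\circ$. Maps $\mathrm{id}\times\psi$ then show that $\mathcal D_S$ realizes every PL reparametrization of a positive edge $\gamma$.

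Hence $\beta h_\gamma\in\mathcal F(\gamma)$ is $\mathcal D_\gamma$-invariant. By Proposition 4.5, $\beta h_\gamma=\Phi(h_\gamma)$, with one function $\Phi$ for all positive edges. Subdividing $\gamma$ gives $\Phi(gg')=\Phi(g)g'$ almost everywhere. So $\Phi(g)=g_+g$.

Take a triangle with vertices $x\in S^\circ$, $y\in\partial S$ and $z$ above the hyperplane. By Proposition 6.1, $h_{xz}h_{zy}\in Nh_{xy}$. The momentum fixes $h_{zy}$ and $h_{xy}$, and it multiplies $h_{xz}$ by $g_+$. Hence $g_+\in N$. The negative side is treated in the same way.

Conversely, let $g_\pm\in N$. Take a graph whose edges are of the kinds listed above. Applying Proposition 6.1 to one edge at a time, we see that (7) preserves the joint law. It is compatible with subdivision and reversal, so it defines a $\mu$-preserving automorphism. This is a momentum, since $\mathcal D_S$ preserves the two sides of $S^\circ$. **qed**

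Each momentum is thus a unitary operator on $L_2(\mu)$ fixing the vacuum. For $(g_+,g_-)=(d,d^{-1})$, formula (7) is the Weyl operator of [9] for $S^\circ$ with constant smearing $d$. In general the two sides are smeared separately.

### 7.3 Classification

The **Weyl algebra** of a path theory is the algebra on $L_2(\mu)$ generated by the configuration observables and all momenta.

**Theorem 7.3** Let a path theory on $M$ be given. Its Weyl algebra is irreducible iff the theory is isomorphic to that of the Ashtekar-Lewandowski measure of a compact group $G$. The group is unique, the homeomorphisms act by pull-back, and the momenta are the Weyl operators (7) with $g_\pm\in G$.

In every path theory, the generator of any continuous one-parameter group of momenta for a cell $S$ has pure point spectrum.

**Proof** If $N\ne G$, the functions of $Nh_\gamma$ are fixed by all momenta, since $N$ is normal. So they commute with the Weyl algebra, which is reducible. If $N=G$, then $h$ has the Ashtekar-Lewandowski distribution by Corollary 6.4. The statements on the group, the homeomorphisms and the momenta follow from Theorem 5.5 and Propositions 7.1 and 7.2.

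It remains to see that $N=G$ gives irreducibility; for connected Lie groups this is known [9, 20]. The commutant lies in $L_\infty(\mu)$, so it consists of functions $f$ fixed by all momenta. Let $\gamma$ be an edge of a graph $K$. Choose a small $S$ that meets $|K|$ only where it crosses $\gamma$ once. Let $K'$ arise by subdividing $\gamma=\gamma_1\gamma_2$ there. The momenta for $S$ include all left translations of $h_{\gamma_2}$ that fix the other variables of $K'$. So $\mathbb E[f|\mathcal T(K')]$ does not depend on $h_{\gamma_2}$, and therefore $\mathbb E[f|\mathcal T(K)]$ does not depend on $h_\gamma$. As $\gamma$ and $K$ are arbitrary, $f$ is constant.

Finally, (7) is a strongly continuous representation of the compact group $N\times N$. So $L_2(\mu)$ is a direct sum of finite-dimensional invariant subspaces. **qed**

### 7.4 Discussion

#### 7.4.1 Assumptions

Theorem 5.5 fails if locality, continuity or uniqueness of the vacuum is dropped.

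- Without locality, one may attach independent variables of any law to all cells.
- Without continuity, one may attach an independent variable to each germ of an edge at a point, and let $X_\gamma$ be the pair of variables at the two ends of $\gamma$. Then $X_{\gamma_1\gamma_2}$ is determined by the pieces, but it is not independent of $X_{\gamma_1}$.
- Without uniqueness of the vacuum, one may mix theories with different groups.

The automorphism $\theta$ is needed as well. The Haar measure on additive $U(1)$-valued functions of *unoriented* edges defines a theory in which $\theta$ is the inversion.

#### 7.4.2 Scope

Covariance excludes observables smeared with test functions, such as those of the Fock representations in [21]. Definition 7.2 considers only momenta acting on $L_2(\mu)$. The fluxes of [5] create curvature and lead out of that space. So our theorems cover the BF vacuum as a state on the parallel transports, but not the full BF representation.

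For $k\ge2$ we have determined the form (4) of the composition law, but we have not classified its coefficients. We have also not treated homeomorphisms of higher differentiability.

#### 7.4.3 Main Open Issues

**Question 1** Which systems of coefficients $c_K$, $t_{K,\tau}$ occur, up to a change of variables?

**Question 2** If the observables are not assumed to commute, do edges carry compact quantum groups?

**Question 3** Can the group be reconstructed from gauge invariant observables alone, for which locality holds only in a weaker form?
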